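\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[The contractive Hardy--Littlewood inequality]
{A short proof of the contractive Hardy--Littlewood inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hardy--Littlewood inequality for $H^p(\T)$, $0<p\le 2$, improves itself to Kulikov's contractive inequality, with the sharp weight at every Taylor coefficient. The proof consists of a M\"obius change of variable followed by multiplication by $(1+tz)^{2/p}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<p\le 2$ and let $f(z)=\sum_{n\ge0}a_nz^n$ belong to $H^p(\T)$. Hardy and Littlewood \cite{HL} proved that
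\begin{equation}\label{HL}
\sum_{n=0}^\infty\frac{|a_n|^2}{(n+1)^{2/p-1}}\le C_p\|f\|_p^2 .
\end{equation}
Brevig, Ortega-Cerd\`a, Seip and Zhao \cite{BOSZ} conjectured that the constant becomes $1$ when $(n+1)^{2/p-1}$ is replaced by the comparable quantity $c_{2/p}(n)$, where $c_\alpha(n)=\binom{n+\alpha-1}{n}$. This was known for integer $2/p$ by work of Burbea \cite{Bu}, and for the first two terms of the sum by work of Bondarenko, Heap and Seip \cite{BHS}. The main theorem of \cite{K1} combines the latter estimate with \eqref{HL}.

\begin{theorem}[Kulikov \cite{K1}]\label{main}
Let $0<p\le2$. There is $\eps_p>0$ such that every $f(z)=\sum_{n\ge 0}a_nz^n$ in $H^p(\T)$ satisfies
\begin{equation}
|a_0|^2+\frac p2|a_1|^2+\eps_p\sum_{n=2}^\infty\frac{|a_n|^2}{(n+1)^{2/p-1}}\le\|f\|_p^2 .
\end{equation}
\end{theorem}

The proof in \cite{K1} goes through a bound for $\|f-a_0-a_1z\|_p$, which requires four cases for zero-free functions and a separate treatment of Blaschke factors. We neither use nor reprove that bound. Kulikov later settled the conjecture itself, which implies Theorem \ref{main}.

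\begin{theorem}[Kulikov \cite{K2}]\label{sharp}
Let $0<p\le2$. Every $f(z)=\sum_{n\ge 0}a_nz^n$ in $H^p(\T)$ satisfies
\begin{equation}
\sum_{n=0}^\infty\frac{|a_n|^2}{c_{2/p}(n)}\le\|f\|_p^2 .
\end{equation}
\end{theorem}

The argument of \cite{K2} adapts a method of Nicola and Tilli \cite{NT}. It derives a differential inequality for the hyperbolic area of the superlevel sets of $|f(z)|^p(1-|z|^2)$ from the coarea formula, Green's theorem and the hyperbolic isoperimetric inequality. Recently Chen, Gui and Zhang \cite{CGZ} reached the underlying Hardy--Bergman embeddings by another route, as a limiting case of Gluck's sharp inequalities for conformally invariant extension operators.

This note gives an elementary proof of Theorem \ref{sharp}, and hence of Theorem \ref{main} with $\eps_p=\min\{1,\Gamma(2/p)\}>0.88$. No isoperimetric or other sharp inequality is imported. Beyond basic facts about $H^p$ spaces (see \cite{Du}), we need only that a continuous map of the closed disc into the plane which is the identity on the circle has a zero. Section \ref{sec:weak} is a quick proof of \eqref{HL}, which a reader who accepts that inequality may skip. The new argument occupies Sections \ref{sec:centred} and \ref{sec:sharp}.

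Two ideas are borrowed. Moving the centre of mass to the origin by a M\"obius map is a device of Szeg\H{o} \cite{Sz} and Hersch \cite{He}. Perturbing a centred optimizer by coordinate functions is how Frank and Lieb \cite{FL} proved the sharp Hardy--Littlewood--Sobolev inequality. Here the $H^p$ norm of the perturbed function can be computed exactly, so we do not need to know that an optimizer exists.

\section{Weak form of Theorem \ref{sharp}}\label{sec:weak}

For $p=2$ Theorem \ref{sharp} is Parseval's identity, so until Section \ref{sec:main} we fix $0<p<2$ and put $\alpha=2/p>1$. Let $m$ and $A$ be normalized Lebesgue measure on $\T$ and on the unit disc $\D$. For $f(z)=\sum_{n\ge0} a_nz^n$ analytic in $\D$, set
\begin{equation}\label{Q}
Q(f)=\sum_{n=0}^\infty\frac{|a_n|^2}{c_\alpha(n)}=(\alpha-1)\int_\D|f(z)|^2(1-|z|^2)^{\alpha-2}\,dA(z).
\end{equation}
The two expressions agree by polar coordinates and the beta integral. Define
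\[
K=\sup\{Q(f): f\in H^p(\T),\ \|f\|_p=1\}.
\]
Theorem \ref{sharp} asserts that $K\le1$. The following lemma is a restatement of \eqref{HL}, and we include a proof along standard lines for completeness.

\begin{lemma}\label{finite}
The constant $K$ is finite.
\end{lemma}

\begin{proof}
Let $\|f\|_p=1$. Dividing $f$ by its Blaschke product preserves $\|f\|_p$ and does not decrease the integral in \eqref{Q}. We may therefore assume that $f=g^\alpha$, where $g(z)=\sum_{n\ge0} b_nz^n$ has no zeroes and $\|g\|_2=1$. By the Cauchy--Schwarz inequality $|g(z)|^2(1-|z|^2)\le1$, so
\[
|f'(z)|^2(1-|z|^2)^\alpha\le\alpha^2|g'(z)|^2(1-|z|^2).
\]
Integrating over $\D$, again with the beta integral, gives
\[
\sum_{n=1}^\infty\frac{\alpha n}{n+\alpha}\,\frac{|a_n|^2}{c_\alpha(n)}\le\alpha^2\sum_{n=1}^\infty\frac n{n+1}|b_n|^2\le\alpha^2 .
\]
Since $|a_0|\le1$ and $\frac n{n+\alpha}\ge\frac1{1+\alpha}$ for $n\ge1$, we get $Q(f)\le1+\alpha(1+\alpha)$.
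\end{proof}

\section{An estimate for centred functions}\label{sec:centred}

Call $f\in H^p(\T)$ \emph{centred} if $\|f\|_p=1$ and $\int_\T z|f(z)|^p\,dm(z)=0$. Put $\gamma=\frac{\alpha(\alpha-1)}{\alpha+1}>0$.

\begin{lemma}\label{key}
If $f$ is centred and $0<s<1$, then
\begin{equation}\label{keyineq}
(1+\alpha s)\,Q(f)+\gamma s\,\bigl(Q(f)-1\bigr)\le K(1+s)^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Let $t$ be a complex number with $|t|^2=s$. Since $\alpha p=2$ and $f$ is centred,
\[
\|(1+tz)^\alpha f\|_p^p=\int_\T|1+tz|^2|f(z)|^p\,dm(z)=1+s .
\]
Hence $Q\bigl((1+tz)^\alpha f\bigr)\le K(1+s)^\alpha$. We average this over the argument of $t$. For $z\in\D$, Parseval's identity shows that the mean of $|(1+tz)^\alpha|^2=|1+\alpha tz+\cdots|^2$ is at least $1+\alpha^2s|z|^2$. By the integral formula in \eqref{Q},
\begin{equation}\label{avg}
Q(f)+\alpha^2s\,Q(zf)\le K(1+s)^\alpha .
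\end{equation}
On the other hand $c_\alpha(n+1)=\frac{n+\alpha}{n+1}c_\alpha(n)$, so the series in \eqref{Q} gives
\[
\alpha^2Q(zf)-\alpha Q(f)=\alpha(\alpha-1)\sum_{n=1}^\infty\frac n{n+\alpha}\,\frac{|a_n|^2}{c_\alpha(n)}\ge\gamma\bigl(Q(f)-|a_0|^2\bigr).
\]
Inserting this in \eqref{avg} and using $|a_0|\le\|f\|_p=1$, we obtain \eqref{keyineq}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

We first check that $K$ is the supremum of $Q$ over the centred functions alone. Let $\|f\|_p=1$. For $w\in\D$ put
\[
\phi_w(z)=\frac{w-z}{1-\overline wz},\qquad f_w=(f\circ\phi_w)\,(\phi_w')^{1/p}\in H^p(\T),
\]
with any branch of the power. The map $\phi_w$ is its own inverse and satisfies $1-|\phi_w(z)|^2=|\phi_w'(z)|(1-|z|^2)$. Changing variables, we find that $\|f_w\|_p=1$, that $Q(f_w)=Q(f)$, and that
\[
\int_\T z|f_w(z)|^p\,dm(z)=\int_\T\frac{w-z}{1-\overline wz}\,|f(z)|^p\,dm(z)=:F(w).
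\]
The fraction in the last integral has modulus $1$, and if $|w|=1$ it equals $w$ for all $z\ne w$. By dominated convergence, this integral defines a continuous function $F$ on $\overline\D$ with $F(w)=w$ on $\T$. Thus $F(w)=0$ for some $w\in\D$, since otherwise $F/|F|$ would retract $\overline\D$ onto $\T$. For this $w$ the function $f_w$ is centred, which proves the claim.

Now fix $s$ and take the supremum over centred $f$ in \eqref{keyineq}. This replaces $Q(f)$ by $K$, which is finite by Lemma \ref{finite}. Rearranging, we get
\[
\gamma(K-1)\le K\,\frac{(1+s)^\alpha-1-\alpha s}{s},\qquad 0<s<1 .
\]
The right-hand side tends to $0$ as $s\to0$. Therefore $K\le1$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $0<p\le 2$ and $\alpha=2/p$. As $c_\alpha(0)=1$ and $c_\alpha(1)=2/p$, the first two terms in Theorems \ref{main} and \ref{sharp} coincide. It remains to bound from below the ratios
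\[
r_n=\frac{(n+1)^{\alpha-1}}{c_\alpha(n)}=\prod_{k=1}^n\frac{(1+1/k)^{\alpha-1}}{1+(\alpha-1)/k},
\]
which tend to $\Gamma(\alpha)$ by Euler's product formula. By Bernoulli's inequality, every factor is at least $1$ if $\alpha\ge2$, and at most $1$ if $1\le\alpha\le2$. In both cases $r_n\ge\min\{1,\Gamma(\alpha)\}$ for all $n$. Hence Theorem \ref{sharp} gives Theorem \ref{main} with $\eps_p=\min\{1,\Gamma(2/p)\}$. \qed

\end{document}
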